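\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage{geometry}
\usepackage[authoryear,round]{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\T}{^{\mathsf T}}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\one}{\mathbf 1}
\newcommand{\hV}{\widehat{\bm V}}
\newcommand{\hP}{\widehat{\bm P}}
\newcommand{\row}{_{2\to\infty}}
\newcommand{\pto}{\xrightarrow{p}}

\title{A Short Proof of Exact Sign Recovery\\ for PCA Connectivity Analysis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Kawamoto's theorem that, in a mixture with $K$ components and anisotropic sub-Gaussian noise, the signs of the projection onto the first $K-1$ principal components identify the true partition.
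We obtain the same rowwise and entrywise rates and the same probability bounds, with no restriction on the dimension or on the condition number of the signal.
The proof rests on one estimate for powers of the noise Gram matrix, which follows from a telescoping identity.
This estimate replaces the Schur complements and uniform resolvent bounds of the original argument.
We also shorten the proof of the sharp cutoff under isotropic Gaussian noise.
\end{abstract}

\noindent\textbf{Keywords:} principal component analysis; exact recovery; entrywise eigenvector bounds\\
\noindent\textbf{MSC 2020:} 62H30, 62H25

\section{Introduction}
\subsection{Overview}
PCA connectivity analysis \citep{DingHe2004} reads cluster membership from the entries of a projection matrix.
Given $n$ observations from a mixture with $K$ components, one centers the data and projects onto the leading $K-1$ eigenvectors of their Gram matrix.
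If the means are affinely independent and there is no noise, the $(i,j)$ entry of this projection is positive when observations $i$ and $j$ share a component and negative otherwise.
Exact sign recovery means that the noise changes none of these signs.

The entries in question have size $1/n$, so the problem calls for control of every row of the eigenvector matrix.
\citet{Kawamoto2026} obtained such control under anisotropic sub-Gaussian noise, with a condition involving only the weakest signal direction, and located the sharp cutoff under isotropic Gaussian noise.
The purpose of this paper is to prove both results more simply.

\subsection{Related work and our contributions}
Two standard tools for entrywise eigenvector bounds enter our proof.
\citet{EldridgeBelkinWang2018} expanded an eigenvector in a Neumann series and bounded powers of a symmetric noise matrix with independent entries, applied to a delocalized vector.
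\citet{AbbeFanWangZhong2020} used leave-one-out arguments, which \citet{AbbeFanWang2022} developed for hollowed Gram matrices.
The two tools have been combined before.
\citet{AgterbergLubbertsPriebe2022} did so for HeteroPCA with dependence inside each noise vector, obtaining bounds that involve the signal condition number.
\citet{ZhouChen2025} removed the condition number for a deflated version of HeteroPCA under independent noise entries, using rowwise bounds on powers of the hollowed noise Gram matrix.
These three results on Gram matrices concern estimators that modify the diagonal.
\citet{LittleXieSun2023} treated the unmodified, sample-centered Gram matrix under a bounded condition number.

For Gaussian noise, \citet{Paul2007} used rotation invariance to identify the law of the residual direction of a sample eigenvector.
\citet{ChangCape2025} derived an extreme-value limit for the largest row error in matrix denoising with comparable dimensions.
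\citet{Ndaoud2022} found the sharp threshold for label recovery with two components.

The closest work is \citet{Kawamoto2026}, which contains the only earlier proofs of Theorems~\ref{thm:main} and~\ref{thm:cutoff} known to us.
The statements are due to that paper, and our contribution is to simplify their proofs.
Theorem~\ref{thm:main} contains its Theorems~3.4 and~3.5, which are proved there through sixteen lemmas.
We use a routine operator norm bound (Lemma~\ref{lem:norms}) and a bound on matrix powers (Lemma~\ref{lem:powers}), followed by a short deterministic argument.
Theorem~\ref{thm:cutoff} is its Theorem~4.1, and there we keep the original strategy and remove several steps.
Subsections~\ref{sec:compare} and~\ref{sec:compare-gauss} specify what is retained and what is changed.
No result of \citet{Kawamoto2026} is assumed.
We do not revisit its explicit constants or its threshold optimization for a regular simplex.

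\subsection{Notation}
The norm $\|\cdot\|$ is the Euclidean norm of a vector or the operator norm of a matrix, and $\|\cdot\|_F$ is the Frobenius norm.
We write $\|\cdot\|_\infty$ and $\|\cdot\|_{\max}$ for the largest absolute entry of a vector and of a matrix, and $\|\cdot\|\row$ for the largest Euclidean norm of a row.
In $\R^n$, $\one$ is the vector of ones and $\bm e_i$ is the $i$th coordinate vector.
The positive semidefinite order is $\preceq$, and $\|\xi\|_{\psi_2}=\inf\{t>0:\mathbb E\exp(\xi^2/t^2)\le2\}$.
The symbols $O_p$ and $o_p$ apply to matrices through their operator norms.

\section{Model and PCA connectivity analysis}
Fix $K\ge2$ and positive weights $\pi_1,\ldots,\pi_K$ with sum one and minimum $\pi_{\min}$.
Let $r=K-1$, $n\ge K$, and $p\ge r$.
We observe
\begin{equation*}
 \bm x_i=\overline{\bm\mu}+\bm\mu_{Z_i}+\bm g_i\in\R^p,
 \qquad \bm g_i=\bm\Sigma^{1/2}\bm\xi_i,
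 \qquad i=1,\ldots,n,
\end{equation*}
where the labels $Z_i$ are independent with $\PP(Z_i=k)=\pi_k$, $\sum_k\pi_k\bm\mu_k=\bm0$, and $\bm\Sigma\succeq\bm0$.
The $np$ coordinates of $\bm\xi_1,\ldots,\bm\xi_n$ are independent of each other and of the labels.
Each has mean zero, variance one, and $\psi_2$ norm at most a fixed $\kappa$; their laws may differ.
The means are affinely independent, which amounts to $L>0$, where $L$ is the $r$th largest eigenvalue of
\begin{equation*}
 \bm B_{\bm\mu}=\sum_{k=1}^K\pi_k\bm\mu_k\bm\mu_k\T.
\end{equation*}
The dimension, the means, and $\bm\Sigma$ may all vary with $n$.
The noise is measured by $\rho=\|\bm\Sigma\|$ and $\nu=\|\bm\Sigma\|_F$.

Put $\bm J=\bm I-\one\one\T/n$ and $\bm G=(\bm g_1,\ldots,\bm g_n)$.
The centered signal and the centered data are
\begin{equation*}
 \bm X=(\bm\mu_{Z_1},\ldots,\bm\mu_{Z_n})\bm J,
 \qquad
 \bm Y=(\bm x_1,\ldots,\bm x_n)\bm J=\bm X+\bm G\bm J.
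\end{equation*}
Let the columns of $\hV\in\R^{n\times r}$ be any orthonormal basis of a leading $r$-dimensional eigenspace of $\bm Y\T\bm Y$ in $\one^\perp$, with ties resolved measurably.
The connectivity matrix is $\hP=\hV\hV\T$.

Group $k$ is the set $\{i:Z_i=k\}$, and $n_k$ is its size.
When no group is empty, $\bm X$ has rank $r$ by Proposition~\ref{prop:oracle}.
We then let $\bm V\in\R^{n\times r}$ be any orthonormal basis of its row space and call $\bm P=\bm V\bm V\T$ the oracle projection.
If a group is empty, the choice of $\bm V$ is immaterial.

\section{Main results for the sub-Gaussian model}
In this section and in Subsection~\ref{sec:proofs}, constants $C$ depend only on $K$, $\kappa$, and the weights.
Constants $c_B,C_B$ may depend in addition on the exponent $B$.

\subsection{Oracle signal projection}
Let $\mathcal W\subset\R^n$ be the space of vectors that are constant on each group.
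The orthogonal projection $\bm\Pi$ onto $\mathcal W$ replaces each coordinate by its group average.
Put $\bm Q=\bm I-\bm\Pi$.

\begin{proposition}[Oracle projection]
\label{prop:oracle}
If no group is empty, the row space of $\bm X$ is $\mathcal W\cap\one^\perp$, so that $\bm P+\bm Q=\bm J$ and
\begin{equation}
 P_{ij}=\frac{\mathbb I_{\{Z_i=Z_j\}}}{n_{Z_i}}-\frac1n.
 \label{eq:entries}
\end{equation}
The event $\mathcal E=\{n_k\ge n\pi_k/2\text{ for all }k\}$ has probability at least $1-Ke^{-n\pi_{\min}^2/2}$.
On $\mathcal E$,
\begin{equation}
 \bm X\T\bm X\succeq\frac{nL}{2}\bm P,
 \qquad
 \min_{i,j}|P_{ij}|\ge\frac{\pi_{\min}}{2n},
 \qquad
 \|\bm V\|\row\le\frac C{\sqrt n}.
 \label{eq:oracle}
\end{equation}
\end{proposition}

\subsection{Rowwise consistency and exact sign recovery}
The relative error is governed by
\begin{equation*}
 \epsilon_n=\sqrt{\frac{\rho\log n}{L}}+\frac{\nu\sqrt{\log n}+\rho\log n}{\sqrt n\,L}.
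\end{equation*}

\begin{theorem}[Exact sign recovery]
\label{thm:main}
For every $B>0$ there are $c_B,C_B>0$ such that, if $\epsilon_n\le c_B$, the following hold with probability at least $1-C_Bn^{-B}$.
The matrix $\bm V\T\hV$ is nonsingular, and with $\bm R$ denoting its orthogonal polar factor,
\begin{equation}
 \|\hV-\bm V\bm R\|\row\le C_B\frac{\epsilon_n}{\sqrt n},
 \qquad
 \|\hP-\bm P\|_{\max}\le C_B\frac{\epsilon_n}{n}.
 \label{eq:main}
\end{equation}
Moreover, $\operatorname{sign}(\widehat P_{ij})=\operatorname{sign}(P_{ij})$ for all $i,j$.
\end{theorem}

The hypothesis of \citet[Theorems~3.4 and~3.5]{Kawamoto2026} is
\begin{equation*}
 \frac{\rho\log n+\nu\sqrt{(\log n)/n}}{L}\to0,
\end{equation*}
which is equivalent to $\epsilon_n\to0$.
Under this hypothesis, Theorem~\ref{thm:main} applies for each $B$ and all large $n$, and the two errors in \eqref{eq:main} are $o_p(n^{-1/2})$ and $o_p(n^{-1})$.
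This recovers both of those theorems in full.

\subsection{Comparison with the original proof}
\label{sec:compare}
Both proofs reduce the theorem to a bound on $\|\bm Q\bm v\|_\infty$ for each leading eigenvector $\bm v$, and both work with
\begin{equation*}
 \bm M=\bm G\T\bm G-\tr(\bm\Sigma)\bm I,
 \qquad
 \bm T=\bm Y\T\bm Y-\tr(\bm\Sigma)\bm J.
\end{equation*}
We retain three further ideas of \citet{Kawamoto2026}.
The projection $\bm Q$ is traded for a correction in $\mathcal W$, a union bound is taken over all orders of a Neumann series, and the condition number is avoided by comparing $\|\bm X\bm v\|^2$ with the eigenvalue of $\bm v$ itself.

The original proof solves for $\bm Q\bm v$ through the resolvent of $\bm Q\bm M\bm Q$.
The resulting forcing term contains $\bm M$, so each of its coordinates depends on all the noise vectors.
It is handled by coordinatewise Schur complements and three resolvent estimates, each uniform over a parameter set.

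We solve for $\bm v$ itself.
The forcing term is then a linear combination of $2K-1$ vectors whose $j$th coordinates depend on $\bm g_j$ alone.
For such vectors, the identity \eqref{eq:telescope} bounds all powers of $\bm M$ directly.
The bound loses a factor $\sqrt{\log n}$ per power, which the definition of $\epsilon_n$ allows.
Since it contains no eigenvalue, no uniformity in a spectral parameter is needed.
Finally, the single inequality \eqref{eq:form} replaces the block estimates, the eigengap lemma, and the Schur complement used to bound $\|\bm X\bm v\|$.

\section{A sharp cutoff under isotropic Gaussian noise}
\subsection{The cutoff and the sign margin}
Fix $\bm m_1,\ldots,\bm m_K\in\R^r$ such that $\sum_k\pi_k\bm m_k=\bm0$ and $\bm D=\sum_k\pi_k\bm m_k\bm m_k\T$ has smallest eigenvalue one.
In this section we assume
\begin{equation}
 \bm\mu_k=\sqrt L\,\bm U\bm m_k,
 \qquad \bm U\T\bm U=\bm I_r,
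 \qquad \bm g_i\sim N(\bm0,\sigma^2\bm I_p),
 \label{eq:gauss}
\end{equation}
where $p\ge r$, $L>0$, $\sigma>0$, and $\bm U\in\R^{p\times r}$ vary arbitrarily with $n$.
Put $t_n=L/\sigma^2$, $\gamma_n=p/n$, $\bm q_k=\bm D^{-1/2}\bm m_k$, and
\begin{equation*}
 \bm\Omega_n(t)=t^{-1}\bm D^{-1}+\gamma_nt^{-2}\bm D^{-2}.
\end{equation*}
Let $s_{k\ell}$ be $1$ if $k=\ell$ and $-1$ otherwise.
For a positive definite $r\times r$ matrix $\bm W$, define
\begin{equation*}
 \mathfrak d(\bm W)=\min_{k,\ell}\ \inf\bigl\{
 \max(\bm x\T\bm W^{-1}\bm x,\ \bm y\T\bm W^{-1}\bm y):
 s_{k\ell}(\bm q_k+\bm x)\T(\bm q_\ell+\bm y)\le0\bigr\}.
\end{equation*}
The sample sign margin and the event of exact sign recovery are
\begin{equation*}
 \widehat{\mathfrak m}_n=n\min_{i<j}s_{Z_iZ_j}\widehat P_{ij},
 \qquad
 \mathcal S_n=\{\widehat{\mathfrak m}_n>0\}.
\end{equation*}

\begin{theorem}[Sharp Gaussian cutoff]
\label{thm:cutoff}
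Under \eqref{eq:gauss},
\begin{equation*}
 \PP(\mathcal S_n)\to
 \begin{cases}
 1&\text{if }\liminf_n\mathfrak d(\bm\Omega_n(t_n))/(2\log n)>1,\\
 0&\text{if }\limsup_n\mathfrak d(\bm\Omega_n(t_n))/(2\log n)<1.
 \end{cases}
\end{equation*}
For each $n\ge K$, the equation $\mathfrak d(\bm\Omega_n(t))=2\log n$ has exactly one positive root $t_{\mathrm{crit},n}$.
For fixed $\varepsilon\in(0,1)$, the first case holds if eventually $L\ge(1+\varepsilon)\sigma^2t_{\mathrm{crit},n}$, and the second holds if eventually $L\le(1-\varepsilon)\sigma^2t_{\mathrm{crit},n}$.
\end{theorem}

We deduce the theorem from the limit of the margin.
For $\bm W\succeq\bm0$, put
\begin{equation*}
 \phi^{\bm W}_{k\ell}(\bm x,\bm y)=s_{k\ell}(\bm q_k+\bm W^{1/2}\bm x)\T(\bm q_\ell+\bm W^{1/2}\bm y),
 \qquad
 \mathfrak m(\bm W)=\min_{k,\ell}\ \min_{\|\bm x\|,\|\bm y\|\le1}\phi^{\bm W}_{k\ell}(\bm x,\bm y).
\end{equation*}

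\begin{proposition}[Limit of the sign margin]
\label{prop:margin}
Assume \eqref{eq:gauss} and let $\bm W_n=(2\log n)\bm\Omega_n(t_n)$.
Along any subsequence on which $\bm W_n\to\bm W$, we have $\widehat{\mathfrak m}_n\pto\mathfrak m(\bm W)$.
Along any subsequence on which $\|\bm W_n\|\to\infty$, we have $\widehat{\mathfrak m}_n\pto-\infty$.
\end{proposition}

\subsection{Comparison with the original Gaussian argument}
\label{sec:compare-gauss}
We follow the plan of \citet{Kawamoto2026}: represent the residual $\bm Q\hV$ by a Gaussian matrix, compute its size, and locate the extreme rows.
The scaling properties of $\mathfrak d$ and Lemma~\ref{lem:cloud} are also taken from that argument and reproved here.

There are three simplifications.
Applying an independent random rotation removes the need for a canonical basis and for nondegenerate principal angles.
A single operator norm bound replaces the separate estimates of the diagonal blocks, and one eigenvector suffices for very weak signals.
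Lastly, Lemma~\ref{lem:cloud} serves at every signal level, so no separate selection argument is needed far below the cutoff.

\section{Proofs}
\subsection{Proofs for the sub-Gaussian model}
\label{sec:proofs}
In proving Theorem~\ref{thm:main} and the two lemmas, we may assume $n\ge3$, so that $\log n\ge1$.
Enlarging $C_B$ makes the theorem vacuous for $n=2$.

\subsubsection{Signal geometry}
\begin{proof}[Proof of Proposition~\ref{prop:oracle}]
Let $\beta=\min_kn_k/\pi_k>0$ and $\bm c=n^{-1}\sum_i\bm\mu_{Z_i}$.
Then
\begin{equation*}
 \bm X\bm X\T=\sum_kn_k(\bm\mu_k-\bm c)(\bm\mu_k-\bm c)\T
 \succeq\beta(\bm B_{\bm\mu}+\bm c\bm c\T)\succeq\beta\bm B_{\bm\mu}.
\end{equation*}
Thus $\bm X$ has $r$ singular values of size at least $\sqrt{\beta L}$.
Its rows lie in the $r$-dimensional space $\mathcal W\cap\one^\perp$, so they span that space.
This gives \eqref{eq:entries} and $\bm X\T\bm X\succeq\beta L\bm P$.

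The bound on $\PP(\mathcal E)$ follows from Hoeffding's inequality.
On $\mathcal E$ we have $\beta\ge n/2$, $1/n_k-1/n\ge(n-n_k)/n^2\ge\pi_{\min}/(2n)$, and $\|\bm V\|\row^2=\max_iP_{ii}\le2/(n\pi_{\min})$.
\end{proof}

\subsubsection{Concentration bounds}
We use three standard facts.
Let $\bm\xi$ have independent coordinates with mean zero, variance one, and $\psi_2$ norm at most $\kappa$.
For a deterministic vector $\bm b$, a deterministic square matrix $\bm A$, and $t>0$,
\begin{align}
 &\PP\bigl\{|\bm b\T\bm\xi|>C\|\bm b\|\sqrt t\bigr\}\le2e^{-t},\label{eq:linear}\\
 &\PP\bigl\{|\bm\xi\T\bm A\bm\xi-\tr\bm A|>C(\|\bm A\|_F\sqrt t+\|\bm A\|t)\bigr\}\le2e^{-t};\label{eq:HW}
\end{align}
see \citet[Theorem~2.6.3]{Vershynin2018} and \citet{RudelsonVershynin2013}.
Also, there is a set $\mathcal N$ of at most $9^n$ unit vectors such that $\|\bm A\|\le2\max_{\bm u\in\mathcal N}|\bm u\T\bm A\bm u|$ for every symmetric $n\times n$ matrix $\bm A$ \citep[Sections~4.2 and~4.4]{Vershynin2018}.

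\begin{lemma}[Operator norms]
\label{lem:norms}
Let $\Delta=C(\nu\sqrt n+\rho n)$ with $C$ large enough.
With probability at least $1-4e^{-n}$,
\begin{equation*}
 \|\bm M\|\le\Delta,\qquad\sqrt n\,\|\bm\Sigma^{1/2}\bm G\|\le\Delta.
\end{equation*}
\end{lemma}

\begin{proof}
Let $\bm\Xi=(\bm\xi_1,\ldots,\bm\xi_n)$ and let $\bm A$ be a symmetric $p\times p$ matrix.
For a unit vector $\bm u$, $\bm u\T\bm\Xi\T\bm A\bm\Xi\bm u$ is a quadratic form in the entries of $\bm\Xi$.
Its matrix $\bm u\bm u\T\otimes\bm A$ has the same trace, Frobenius norm, and operator norm as $\bm A$.
Applying \eqref{eq:HW} with $t=4n$ to every $\bm u\in\mathcal N$ gives, with probability at least $1-2e^{-n}$,
\begin{equation*}
 \|\bm\Xi\T\bm A\bm\Xi-\tr(\bm A)\bm I\|\le C(\|\bm A\|_F\sqrt n+\|\bm A\|n).
\end{equation*}
The choice $\bm A=\bm\Sigma$ gives the first bound.
The choice $\bm A=\bm\Sigma^2$ gives $\|\bm\Sigma^{1/2}\bm G\|^2\le\nu^2+C(\rho\nu\sqrt n+\rho^2n)$, and hence the second.
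\end{proof}

\begin{lemma}[Powers of the noise Gram matrix]
\label{lem:powers}
Let $\bm f\in\R^n$ be a random vector whose $j$th coordinate is a function of $\bm g_j$ for each $j$.
For every $B>0$, with probability at least $1-C_Bn^{-B}$,
\begin{equation*}
 \|\bm M^m\bm f\|_\infty\le\bigl(C_B\Delta\sqrt{\log n}\bigr)^m\|\bm f\|_\infty
 \qquad\text{for all integers }m\ge0.
\end{equation*}
\end{lemma}

\begin{proof}
Fix $i$.
Apply $\bm M$ repeatedly, splitting off coordinate $i$ at each step.
That is, define scalars $\alpha_\ell$ and vectors $\bm h_\ell\perp\bm e_i$ by
\begin{equation*}
 \bm f=\bm h_0+\alpha_0\bm e_i,
 \qquad
 \bm M\bm h_{\ell-1}=\bm h_\ell+\alpha_\ell\bm e_i\quad(\ell\ge1).
\end{equation*}
By induction, $\bm M^m\bm f=\bm h_m+\sum_{\ell=0}^m\alpha_\ell\bm M^{m-\ell}\bm e_i$, and therefore
\begin{equation}
 (\bm M^m\bm f)_i=\sum_{\ell=0}^m\alpha_\ell\,(\bm M^{m-\ell})_{ii}.
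 \label{eq:telescope}
\end{equation}
The vectors $\bm h_\ell$ use neither $f_i$ nor the $i$th row or column of $\bm M$, and they vanish at coordinate $i$.
Hence each $\bm G\bm h_\ell$ is a function of $(\bm g_j)_{j\ne i}$.
For $\ell\ge1$ we have $\alpha_\ell=\bm e_i\T\bm M\bm h_{\ell-1}=\bm\xi_i\T\bm\Sigma^{1/2}\bm G\bm h_{\ell-1}$.
By \eqref{eq:linear}, applied conditionally on $(\bm g_j)_{j\ne i}$,
\begin{equation*}
 |\alpha_\ell|\le C\sqrt{(B+1)\ell\log n}\;\|\bm\Sigma^{1/2}\bm G\bm h_{\ell-1}\|
\end{equation*}
except with probability $2n^{-(B+1)\ell}$.
Summed over all $i$ and $\ell\ge1$, these probabilities total at most $4n^{-B}$.

Now intersect with the event of Lemma~\ref{lem:norms}.
There $\|\bm h_{\ell-1}\|\le\Delta^{\ell-1}\sqrt n\,\|\bm f\|_\infty$, so $|\alpha_\ell|\le C_B\sqrt{\ell\log n}\,\Delta^\ell\|\bm f\|_\infty$ for $\ell\ge1$.
Since $|\alpha_0|\le\|\bm f\|_\infty$ and $|(\bm M^{m-\ell})_{ii}|\le\Delta^{m-\ell}$, \eqref{eq:telescope} gives
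\begin{equation*}
 \|\bm M^m\bm f\|_\infty\le\bigl(1+C_Bm^{3/2}\sqrt{\log n}\bigr)\Delta^m\|\bm f\|_\infty.
\end{equation*}
The lemma follows because $m^{3/2}\le2^m$.
\end{proof}

\subsubsection{Rowwise control and sign recovery}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
Condition on labels in $\mathcal E$.
Rescale the data so that $nL=1$, which changes neither the eigenspaces nor $\epsilon_n$.
Taking $c_B\le1$, we then have
\begin{equation*}
 \sqrt{\rho\log n}\le\frac{\epsilon_n}{\sqrt n},
 \qquad
 \Delta\sqrt{\log n}\le C(\epsilon_n+\epsilon_n^2)\le2C\epsilon_n.
\end{equation*}
Let $\bm u_1,\ldots,\bm u_r$ be an orthonormal basis of $\mathcal U=\operatorname{span}\{\bm\mu_1,\ldots,\bm\mu_K\}$.
By \eqref{eq:linear}, $\max_j\|\bm G\T\bm u_j\|_\infty\le C_B\sqrt{\rho\log n}$ with probability at least $1-2rn^{-B}$.
Apply Lemma~\ref{lem:powers} to these $r$ vectors $\bm G\T\bm u_j$ and to the $K$ group indicators, and take linear combinations.
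Together with Lemma~\ref{lem:norms}, this gives an event of probability at least $1-C_Bn^{-B}$ on which, with $\delta=C_B\epsilon_n$,
\begin{equation}
 \|\bm M\|\le\delta,
 \qquad
 \|\bm M^m\bm w\|_\infty\le\delta^m\|\bm w\|_\infty,
 \qquad
 \|\bm M^m\bm G\T\bm a\|_\infty\le\delta^{m+1}\frac{\|\bm a\|}{\sqrt n}
 \label{eq:event}
\end{equation}
for all $m\ge0$, $\bm w\in\mathcal W$, and $\bm a\in\mathcal U$.
In particular, $\|\bm G\T\bm a\|\le\delta\|\bm a\|$ on $\mathcal U$.
Choose $c_B$ so that $\delta\le1/16$.
The rest of the proof is deterministic.

\emph{Step 1: the leading eigenvalues.}
Let $\bm v\perp\one$ be a unit vector and put $\bm a=\bm X\bm v\in\mathcal U$.
Since $\bm Y\bm v=\bm a+\bm G\bm v$ and $2\|\bm a\|\le\|\bm a\|^2+1$,
\begin{equation}
 \bm v\T\bm T\bm v=\|\bm a\|^2+2\bm v\T\bm G\T\bm a+\bm v\T\bm M\bm v
 \ge(1-\delta)\|\bm a\|^2-2\delta.
 \label{eq:form}
\end{equation}
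On the range of $\bm P$, \eqref{eq:oracle} gives $\|\bm a\|^2\ge1/2$, so the right-hand side exceeds $1/4$.
By the Courant--Fischer theorem, the $r$ largest eigenvalues of $\bm T$ on $\one^\perp$ exceed $1/4$.
On $\one^\perp$, the matrices $\bm T$ and $\bm Y\T\bm Y$ differ by a multiple of the identity.
Hence the range of $\hP$ has an orthonormal basis of vectors $\bm v$ with $\bm T\bm v=s\bm v$ and $s\ge1/4$.
Fix such a vector.
Then \eqref{eq:form} gives $\|\bm a\|^2\le\frac{16}{15}(s+\frac18)\le2s$, so $\|\bm a/s\|\le3$.

\emph{Step 2: the eigenvector is nearly constant on each group.}
Since $\bm Q\bm Y\T=\bm Q\bm G\T$, applying $\bm Q$ to $s\bm v=\bm T\bm v$ gives $s\bm Q\bm v=\bm Q(\bm G\T\bm a+\bm M\bm v)$.
Thus
\begin{equation*}
 \bm w=(\bm I-\bm M/s)\bm v-\bm G\T(\bm a/s)
\end{equation*}
lies in the kernel $\mathcal W$ of $\bm Q$.
It satisfies $\|\bm w\|\le1+4\delta+3\delta\le2$.
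Being constant on groups of size at least $n\pi_{\min}/2$, it also satisfies $\|\bm w\|_\infty\le C/\sqrt n$.
As $\|\bm M/s\|\le4\delta\le1/4$, we may solve for $\bm v$ by a Neumann series:
\begin{equation*}
 \bm v-\bm w=\sum_{m\ge1}s^{-m}\bm M^m\bm w+\sum_{m\ge0}s^{-m}\bm M^m\bm G\T(\bm a/s).
\end{equation*}
By \eqref{eq:event},
\begin{equation*}
 \|\bm v-\bm w\|_\infty
 \le\frac C{\sqrt n}\sum_{m\ge1}(4\delta)^m+\frac{3\delta}{\sqrt n}\sum_{m\ge0}(4\delta)^m
 \le\frac{C\delta}{\sqrt n}.
\end{equation*}
Because $\bm Q$ subtracts group averages, $\|\bm Q\bm v\|_\infty=\|\bm Q(\bm v-\bm w)\|_\infty\le2\|\bm v-\bm w\|_\infty$.
Combining the $r$ eigenvectors, we find that $\bm H=\bm Q\hV$ satisfies $\|\bm H\|\row\le C\delta/\sqrt n$.
This norm is the same for every orthonormal basis $\hV$ of the leading eigenspace.

\emph{Step 3: alignment and signs.}
We finish with the usual alignment argument \citep{CapeTangPriebe2019}.
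Let $\bm O=\bm V\T\hV$.
Then $\hV=\bm V\bm O+\bm H$ and $\bm O\T\bm O=\bm I-\bm H\T\bm H$.
After decreasing $c_B$, we have $\|\bm H\|\le\sqrt n\,\|\bm H\|\row\le C\delta<1$.
Therefore $\bm O$ is nonsingular and $\|\bm O-\bm R\|=\|(\bm O\T\bm O)^{1/2}-\bm I\|\le\|\bm H\|^2$.
By \eqref{eq:oracle},
\begin{equation*}
 d:=\|\hV-\bm V\bm R\|\row\le\|\bm H\|\row+\|\bm V\|\row\|\bm H\|^2\le\frac{C\delta}{\sqrt n}.
\end{equation*}
The Cauchy--Schwarz inequality now gives $\|\hP-\bm P\|_{\max}\le2\|\bm V\|\row\,d+d^2\le C\delta/n$.
For small enough $c_B$, this is less than the margin $\pi_{\min}/(2n)$ in \eqref{eq:oracle}, so all signs agree.
Adding the probability that $\mathcal E$ fails completes the proof.
\end{proof}

\subsection{Proofs for the Gaussian cutoff}
Assume \eqref{eq:gauss} and rescale so that $\sigma=1$.
Implicit constants may now depend on $\bm D$.
Write $t=t_n$, $\gamma=\gamma_n$, $\bm\Omega=\bm\Omega_n(t_n)$, and
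\begin{equation*}
 \omega=\|\bm\Omega\|=(t+\gamma)/t^2.
\end{equation*}
We may take the labels from one infinite i.i.d.\ sequence.
By the strong law and dominated convergence, it suffices to prove Proposition~\ref{prop:margin} for a fixed label sequence with $n_k/n\to\pi_k$.
We fix such a sequence until that proposition is proved, and take $n$ large.
Every argument below applies equally along a subsequence.

\subsubsection{Rotation invariance and the size of the residual}
Let $\bm\Phi\in\R^{n\times r}$ have rows $\bm q_{Z_i}\T$.
Since $\sum_k\pi_k\bm q_k=\bm0$ and $\sum_k\pi_k\bm q_k\bm q_k\T=\bm I$, we have $\bm N_n=\bm\Phi\T\bm J\bm\Phi/n\to\bm I$.
Choose the oracle basis $\bm V=n^{-1/2}\bm J\bm\Phi\bm N_n^{-1/2}$.
Then $\bm X=\sqrt{nt}\,\bm U\bm D^{1/2}\bm N_n^{1/2}\bm V\T$, and
\begin{equation}
 \|\sqrt n\,\bm V-\bm\Phi\|\row\to0,
 \qquad
 \bm X\T\bm X=nt\,\bm V\bm D_n\bm V\T,
 \qquad
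 \bm D_n=\bm N_n^{1/2}\bm D\bm N_n^{1/2}\to\bm D.
 \label{eq:basis}
\end{equation}
Rotate the basis $\hV$ so that $\bm O=\bm V\T\hV$ is symmetric and positive semidefinite.
With $\bm H=\bm Q\hV$ and $\bm S=(\bm H\T\bm H)^{1/2}$, we have
\begin{equation*}
 \hV=\bm V\bm O+\bm H,\qquad\bm O^2+\bm S^2=\bm I.
\end{equation*}
Let $\bm z_1,\ldots,\bm z_n$ be independent $N(\bm0,\bm I_r)$ vectors, independent of the data.

\begin{lemma}[Gaussian representation]
\label{lem:rotation}
There are random vectors $\bm\psi_1,\ldots,\bm\psi_n\in\R^r$ such that the matrix $(\bm\psi_i\T\bm\psi_j)_{i,j}$ has the law of $n\hP$ and
\begin{equation*}
 \max_i\|\bm\psi_i-\bm O\bm q_{Z_i}-\bm S\bm z_i\|\pto0.
\end{equation*}
\end{lemma}

\begin{proof}
In an orthonormal basis of $\one^\perp$, $\bm Y$ is a $p\times(n-1)$ matrix with a density.
Almost surely it has $\min(p,n-1)\ge r$ distinct positive singular values, so the leading eigenspace is unique.
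Let $\bm\Theta$ be an independent orthogonal matrix that is the identity on $\mathcal W$ and Haar distributed on $\mathcal W^\perp$.
Then $\bm Y\bm\Theta\T$ has the law of $\bm Y$, and hence $\bm\Theta\hP\bm\Theta\T$ has the law of $\hP$.

Write $\bm H=\bm F_0\bm S$, where $\bm F_0$ has $r$ orthonormal columns in $\mathcal W^\perp$; this is possible even if $\bm S$ is singular.
Given the data, $\bm\Theta\bm F_0$ is a uniform orthonormal frame in $\mathcal W^\perp$.
By rotation invariance, so is $\bm F=\bm Q\bm Z_*(\bm Z_*\T\bm Q\bm Z_*)^{-1/2}$, where $\bm Z_*$ has rows $\bm z_i\T$.
Thus $\bm\Theta\hV$ has the law of $\bm V\bm O+\bm F\bm S$.
Let $\bm\psi_i\T$ be the rows of $\sqrt n(\bm V\bm O+\bm F\bm S)$.

The matrix $\bm Z_*\T\bm Q\bm Z_*$ is standard Wishart with $n-K$ degrees of freedom, so $\bm Z_*\T\bm Q\bm Z_*/n=\bm I+O_p(n^{-1/2})$.
The rows of $\bm\Pi\bm Z_*$ are the $K$ group averages, each $O_p(n^{-1/2})$, and $\|\bm Z_*\|\row=O_p(\sqrt{\log n})$.
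Hence $\|\sqrt n\,\bm F-\bm Z_*\|\row\pto0$.
The claim follows from \eqref{eq:basis} and $\|\bm O\|,\|\bm S\|\le1$.
\end{proof}

\begin{lemma}[Size of the residual]
\label{lem:residual}
\textup{(i)} If $\omega\to0$, then $\bm S^2=\bm\Omega+o_p(\omega)$.
\textup{(ii)} If $\omega\log n\to\infty$, then $\|\bm S\|^2\log n\pto\infty$.
\end{lemma}

\begin{proof}
Suppose first that $t+\gamma$ is bounded away from zero, as it is in (i).
Put
\begin{equation*}
 \bm E=\frac{\bm T-\bm X\T\bm X}{nt}=\frac{\bm X\T\bm G\bm J+\bm J\bm G\T\bm X+\bm J\bm M\bm J}{nt},
 \qquad
 \bm C=\bm Q\bm E\bm V=\frac{(\bm G\bm Q)\T\bm Y\bm V}{nt}.
\end{equation*}
We have $\|\bm X\T\bm G\|\le\|\bm X\|\,\|\bm U\T\bm G\|_F=O_p(n\sqrt t)$, and Lemma~\ref{lem:norms} gives $\|\bm M\|=O_p(n\sqrt\gamma+n)$.
Thus $\|\bm C\|\le\|\bm E\|=O_p(\sqrt\omega)$.

The Gaussian matrices $\bm G\bm Q$ and $\bm Y\bm V=\bm X\bm V+\bm G\bm V$ are independent.
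Given $\bm Y\bm V$, the matrix $(nt)^2\bm C\T\bm C$ is therefore Wishart with $n-K$ degrees of freedom and scale matrix
\begin{equation*}
 (\bm Y\bm V)\T\bm Y\bm V=nt\bm D_n+p\bm I+O_p(\sqrt{nt}+\sqrt p)=nt\bm D+p\bm I+o_p(nt+p).
\end{equation*}
Here we used second moments and $nt+p\to\infty$.
The law of large numbers for the Wishart matrix gives
\begin{equation}
 \bm C\T\bm C=t^{-1}\bm D+\gamma t^{-2}\bm I+o_p(\omega)=\bm D\bm\Omega\bm D+o_p(\omega).
 \label{eq:CC}
\end{equation}
Next, $\bm T\hV=nt\,\hV\bm\Gamma$ with $\bm\Gamma=\bm O\bm D_n\bm O+\hV\T\bm E\hV$.
Applying $\bm Q$ yields
\begin{equation}
 \bm H\bm\Gamma=\bm Q\bm E\hV=\bm C\bm O+\bm Q\bm E\bm H,
 \qquad\text{so}\qquad
 \|\bm C\bm O-\bm H\bm O\bm D_n\bm O\|\le2\|\bm E\|\,\|\bm S\|.
 \label{eq:invariance}
\end{equation}

(i) The eigenvalues of $\bm\Gamma$ are the $r$ largest eigenvalues of $\bm V\bm D_n\bm V\T+\bm E$ on $\one^\perp$.
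By Weyl's inequality, they are at least $1-o_p(1)$.
The identity in \eqref{eq:invariance} then gives $\|\bm S\|=\|\bm H\|=O_p(\sqrt\omega)$, so $\bm O\pto\bm I$.
The inequality in \eqref{eq:invariance} gives $\bm C=\bm H\bm D+o_p(\sqrt\omega)$.
Hence $\bm D\bm S^2\bm D=\bm C\T\bm C+o_p(\omega)$, and \eqref{eq:CC} proves (i).

(ii) Passing to subsequences, we may assume that $\omega$ and $t+\gamma$ converge in $[0,\infty]$.
If $\omega\to0$, use (i).
If both limits are positive, then $\bm O\succeq(1-\|\bm S\|)\bm I$ and \eqref{eq:invariance} give
\begin{equation*}
 \|\bm C\|\le\|\bm C\bm O\|+\|\bm C\|\,\|\bm S\|
 \le(\|\bm D_n\|+3\|\bm E\|)\|\bm S\|=O_p(\sqrt\omega)\,\|\bm S\|.
\end{equation*}
On the other hand, $\|\bm C\|^2\ge(1-o_p(1))\omega$ by \eqref{eq:CC} and $\bm D\succeq\bm I$.
So $1/\|\bm S\|=O_p(1)$, which suffices.

It remains to consider $t+\gamma\to0$.
Let $\bm v$ be a top unit eigenvector of $\bm Y\T\bm Y$.
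Then $\bm V\T\bm v=(\bm Y\bm V)\T\bm Y\bm v/\|\bm Y\|^2$, so
\begin{equation*}
 \|\bm S\|^2\ge\|\bm Q\bm v\|^2=1-\|\bm V\T\bm v\|^2\ge1-\|\bm Y\bm V\|^2/\|\bm Y\|^2.
\end{equation*}
Now $\mathbb E\|\bm Y\bm V\|_F^2=O(nt+p)=o(n)$, while $\|\bm Y\|^2$ is at least the squared norm of the first row of $\bm Y\bm Q=\bm G\bm Q$, a $\chi^2_{n-K}$ variable.
Hence $\|\bm S\|\pto1$.
\end{proof}

\subsubsection{Extreme observations and the sign margin}
Put $\bm\zeta_i=\bm z_i/\sqrt{2\log n}$.
The next lemma is the classical fact that a rescaled Gaussian sample fills the unit ball; \citet{BalkemaNolde2010} treat more general limit sets.

\begin{lemma}[Gaussian sample clouds]
\label{lem:cloud}
Fix $\eta>0$.
With probability tending to one, $\max_i\|\bm\zeta_i\|\le1+\eta$, and every point of the closed unit ball is within $\eta$ of at least two of the $\bm\zeta_i$ from each group.
\end{lemma}

\begin{proof}
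Markov's inequality for $\exp\{\|\bm z_i\|^2/(2+2\eta)\}$ gives $\PP(\|\bm\zeta_i\|>1+\eta)=O(n^{-1-\eta})$, which proves the first claim.

By compactness, there are $a<1$ and finitely many balls inside $\{\|\bm x\|\le a\}$ such that every ball of radius $\eta$ centered in the closed unit ball contains one of them.
The density of $\bm\zeta_i$ is $\{(\log n)/\pi\}^{r/2}n^{-\|\bm x\|^2}$.
The number of points of a given group in one of these balls is therefore binomial, with mean at least a constant multiple of $n^{1-a^2}$.
Each of these finitely many counts tends to infinity in probability.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:margin}]
By Lemma~\ref{lem:rotation}, $\widehat{\mathfrak m}_n$ has the law of $\min_{i\ne j}s_{Z_iZ_j}\bm\psi_i\T\bm\psi_j$.

Suppose that $\bm W_n\to\bm W$.
Then $\omega=O(1/\log n)$, and Lemma~\ref{lem:residual}(i) gives $(2\log n)\bm S^2\pto\bm W$.
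By continuity of the matrix square root, $\sqrt{2\log n}\,\bm S\pto\bm W^{1/2}$ and $\bm O\pto\bm I$.
Since $\max_i\|\bm\zeta_i\|=O_p(1)$, we obtain, uniformly in $i$ and $j$,
\begin{equation*}
 s_{Z_iZ_j}\bm\psi_i\T\bm\psi_j=\phi^{\bm W}_{Z_iZ_j}(\bm\zeta_i,\bm\zeta_j)+o_p(1).
\end{equation*}
By Lemma~\ref{lem:cloud} and uniform continuity on bounded sets, the minimum over $i\ne j$ converges in probability to $\mathfrak m(\bm W)$.

Suppose that $\|\bm W_n\|\to\infty$.
Then $b=\sqrt{2\log n}\,\|\bm S\|\pto\infty$ by Lemma~\ref{lem:residual}(ii), so $\bm\psi_i/b=\bm S\bm\zeta_i/\|\bm S\|+o_p(1)$ uniformly in $i$.
Let $\bm u$ be a top unit eigenvector of $\bm S$.
By Lemma~\ref{lem:cloud}, with probability tending to one there are $i$ in group~1 and $j$ in group~2 such that $\bm\zeta_i$ and $\bm\zeta_j$ are within $1/4$ of $\bm u$.
Then $\bm\psi_i/b$ and $\bm\psi_j/b$ are within $1/4+o_p(1)$ of $\bm u$, so $\bm\psi_i\T\bm\psi_j\ge(7/16-o_p(1))b^2$.
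Since $s_{12}=-1$, the margin tends to $-\infty$ in probability.
\end{proof}

\subsubsection{Completion of the Gaussian cutoff}
\begin{proof}[Proof of Theorem~\ref{thm:cutoff}]
The $K\times K$ matrix with rows $\sqrt{\pi_k}\,(1,\bm q_k\T)$ has orthonormal columns, and hence orthonormal rows.
Thus $\bm q_k\T\bm q_\ell=\mathbb I_{\{k=\ell\}}/\pi_k-1$, so $\mathfrak m(\bm0)>0$.
Each constraint set in the definition of $\mathfrak d$ is therefore closed, omits the origin, and contains $(-\bm q_k,\bm0)$.
It follows that $0<\mathfrak d(\bm W)<\infty$.
The definition also shows that $\mathfrak d$ reverses the order $\preceq$ and that $\mathfrak d(a\bm W)=\mathfrak d(\bm W)/a$ for $a>0$.
These two properties make $\mathfrak d$ continuous on positive definite matrices.

Let $\bm W$ be positive definite.
If $\mathfrak d(\bm W)>1$, every $\phi^{\bm W}_{k\ell}$ is positive on the product of the closed unit balls, so $\mathfrak m(\bm W)>0$.
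If $\mathfrak d(\bm W)<1$, some $\phi^{\bm W}_{k\ell}$ is nonpositive at an interior point of that product.
This function is nonconstant and affine in each coordinate, hence harmonic, so it has no local minimum.
Thus $\mathfrak m(\bm W)<0$.

The ratio in the theorem equals $\mathfrak d(\bm W_n)$.
The condition number of $\bm W_n$ is at most $\|\bm D\|^2$.
Every subsequence therefore has a further subsequence of one of three kinds:
\begin{enumerate}
\item $\bm W_n\to\bm0$, in which case $\mathfrak d(\bm W_n)\to\infty$ and $\widehat{\mathfrak m}_n\pto\mathfrak m(\bm0)>0$;
\item $\bm W_n\to\bm W$ with $\bm W$ positive definite, in which case $\mathfrak d(\bm W_n)\to\mathfrak d(\bm W)$ and $\widehat{\mathfrak m}_n\pto\mathfrak m(\bm W)$;
\item $\|\bm W_n\|\to\infty$, in which case $\mathfrak d(\bm W_n)\to0$ and $\widehat{\mathfrak m}_n\pto-\infty$.
\end{enumerate}
The limits of the margin come from Proposition~\ref{prop:margin}.
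If $\liminf_n\mathfrak d(\bm W_n)>1$, every such limit is positive, and $\PP(\mathcal S_n)\to1$.
If $\limsup_n\mathfrak d(\bm W_n)<1$, every such limit is negative, and $\PP(\mathcal S_n)\to0$.

Finally, for $a\ge1$ and any $t>0$ we have $a^{-2}\bm\Omega_n(t)\preceq\bm\Omega_n(at)\preceq a^{-1}\bm\Omega_n(t)$, so
\begin{equation*}
 a\,\mathfrak d(\bm\Omega_n(t))\le\mathfrak d(\bm\Omega_n(at))\le a^2\,\mathfrak d(\bm\Omega_n(t)).
\end{equation*}
Hence $t\mapsto\mathfrak d(\bm\Omega_n(t))$ is continuous and increases strictly from $0$ to $\infty$, which gives the unique root.
The left inequality shows that $\mathfrak d(\bm W_n)\ge1+\varepsilon$ if $t_n\ge(1+\varepsilon)t_{\mathrm{crit},n}$, and that $\mathfrak d(\bm W_n)\le1-\varepsilon$ if $t_n\le(1-\varepsilon)t_{\mathrm{crit},n}$.
\end{proof}

\end{document}
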